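\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Minf}{\overline{M}^p_\infty}

\begin{document}

\title{An elementary proof of the rigidity of $\ell^p$ Roe-type algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung and Li proved that, for $p\in[1,\infty)\setminus\{2\}$, the isometric isomorphism class of an $\ell^p$ Roe-type algebra determines the underlying bounded geometry metric space up to coarse equivalence, and up to bijective coarse equivalence in the case of the $\ell^p$ uniform Roe algebra. We give a short self-contained proof of their theorem, including the stable case and the converse statements. It uses neither the spatial implementation of isomorphisms nor Lamperti's theorem. The hypothesis $p\neq2$ enters only through the equality case of H\"older's inequality.
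\end{abstract}

\maketitle

\parskip 4pt

\section{Introduction}

A Roe-type algebra is built from matrices that are indexed by a metric space and supported near the diagonal. The rigidity problem asks whether the large-scale geometry of the space can be read off from the algebra. We first fix the geometric terminology. All metric spaces are nonempty, and $\N=\{0,1,2,\dots\}$.

\begin{defn}
A metric space $X$ has \emph{bounded geometry} if, for each $R\geq0$, the number $N_R=\sup_{x\in X}|\{x':d(x,x')\leq R\}|$ is finite.
\end{defn}

\begin{defn}
A map $f:X\to Y$ is \emph{uniformly expansive} if
\[ \sup\{d(f(x),f(x')):d(x,x')\leq R\}<\infty\quad\text{for each }R\geq0. \]
Such a map is a \emph{coarse equivalence} if there is a uniformly expansive $f':Y\to X$ with $\sup_x d(f'f(x),x)<\infty$ and $\sup_y d(ff'(y),y)<\infty$. The spaces are \emph{(bijectively) coarsely equivalent} if there is a (bijective) coarse equivalence between them.
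\end{defn}

For operators on Hilbert space, \v{S}pakula and Willett \cite{SW} proved rigidity for spaces with property A. That hypothesis was later removed for uniform Roe algebras \cite{BBFKVW} and for Roe algebras \cite{MV}. The bijective version was obtained by Vignati \cite{Vig} and extended to uniformly locally finite coarse spaces by Zhang \cite{Zha}. Our subject is the $\ell^p$ theorem of Chung and Li \cite{CL}, which concerns the following algebras.

Let $X$ have bounded geometry, let $p\in[1,\infty)$, and let $S$ be $\N$ or a nonempty finite initial segment of $\N$. A bounded operator $T$ on $\ell^p(X\times S)=\ell^p(X,\ell^p(S))$ is a matrix of \emph{blocks} $T_{xx'}\in B(\ell^p(S))$. It has \emph{finite propagation} if for some $R$ we have $T_{xx'}=0$ whenever $d(x,x')>R$. Write $K(\ell^p)$ for the compact operators on $\ell^p=\ell^p(\N)$, and $\Minf$ for the closure of $\bigcup_kM_k(\C)$ in $B(\ell^p)$. These two algebras differ only when $p=1$.

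\begin{defn}\label{def:Roe}
An \emph{$\ell^p$ Roe-type algebra} of $X$ is the norm closure of an algebra of finite propagation operators on $\ell^p(X\times S)$ with compact blocks, which contains every finite propagation operator whose blocks have uniformly bounded rank. As in \cite[Remark 3.7]{CL}, we also allow the variant in which both clauses are restricted to operators with blocks in $\Minf$. Taking $S=\{0\}$ gives the \emph{$\ell^p$ uniform Roe algebra} $B^p_u(X)$.
\end{defn}

For $S=\N$, consider the closure of the set of finite propagation operators whose blocks satisfy one of the following conditions.
\begin{enumerate}
\item[(a)] They have uniformly bounded rank. This gives $UB^p(X)$.
\item[(b)] They lie in $\Minf$ or, in a second version, in $K(\ell^p)$. This gives $B^p(X)$.
\item[(c)] They span a finite-dimensional space of finite rank operators. This gives $B^p_s(X)=B^p_u(X)\otimes K(\ell^p)$.
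\item[(d)] They lie in a single $M_k(\C)$. This gives $B^p_u(X)\otimes\Minf$.
\end{enumerate}
Here a tensor product is the closed span of the elementary tensors in $B(\ell^p(X\times\N))$; the identifications in (c) and (d) come from expanding the blocks in a basis of their span. The algebras in (a) and (b) are of Roe type. We call those in (c) and (d) the \emph{stable algebras} of $X$.

\begin{thm}[Chung--Li {\cite[Theorem 1.7]{CL}}]\label{main}
Suppose that $X$ and $Y$ have bounded geometry and that $p\in[1,\infty)\setminus\{2\}$.
\begin{enumerate}
\item There is an isometric isomorphism $B^p_u(X)\cong B^p_u(Y)$ exactly when $X$ and $Y$ are bijectively coarsely equivalent.
\item There is an isometric isomorphism $B^p_u(X)\otimes\Minf\cong B^p_u(Y)\otimes\Minf$ exactly when $X$ and $Y$ are coarsely equivalent.
\item An isometric isomorphism between $\ell^p$ Roe-type algebras of $X$ and $Y$, or between $B^p_s(X)$ and $B^p_s(Y)$, forces $X$ and $Y$ to be coarsely equivalent. Conversely, for coarsely equivalent spaces there are isometric isomorphisms $UB^p(X)\cong UB^p(Y)$, $B^p(X)\cong B^p(Y)$ and $B^p_s(X)\cong B^p_s(Y)$.
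\end{enumerate}
\end{thm}

The proof of rigidity in \cite{CL} has three steps. The isomorphism is implemented by an isometry of $\ell^p$ spaces. Lamperti's theorem \cite{Lam} turns this isometry into a bijection of the index sets. Finally, the bijection is controlled by passing to subsequences and summing matrix units in the strong topology. Among later approaches, the groupoid method of \cite{CGT} also relies on Lamperti's theorem. The papers \cite{BV} and \cite{BBFKVW} treat non-isometric isomorphisms of $\ell^p$ uniform Roe algebras, and need finer estimates on top of spatial implementation.

We replace the first two steps by a comparison of two numbers. Let $e$ and $e'$ be diagonal matrix units in the domain and the range of an isometric isomorphism $\phi$, and put $s=\|e'\phi(e)\|$ and $t=\|\phi(e)e'\|$. Unless both vanish, H\"older's inequality gives $t=s^{p-1}$ in the range and $s=t^{p-1}$ in the domain. For $p\neq2$ this forces $s=t=1$, so $\phi$ permutes the diagonal matrix units. We replace the third step by applying $\phi$ to one $0$--$1$ matrix for each radius. The same argument serves for the Roe-type algebras and the stable algebras, and it avoids a step of \cite{CL} that fails as stated in the stable case (Remark~\ref{rem:Z}).

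Several ingredients are borrowed. Playing $p$ against its conjugate exponent is a classical way to find the isometries of $\ell^p$; see \cite{LS} for finite dimensions. Here it is applied to idempotents in the algebra. Detecting rank one idempotents by their corners is standard, and so is Lemma~\ref{lem:band}; compare \cite[Section 2]{Zha}. The maps $f,f'$ in Theorem~\ref{thm:rigid} are those of \cite{CL}. For the converse statements we use, as \cite{CL} does, the bijection of Brodzki, Niblo and Wright \cite[Theorem 4]{BNW}, and we only shorten the verification. No result of these papers is assumed.

Section 2 contains the comparison just described and the proof of part (1). Parts (2) and (3) are proved together in Section 3.

\section{Isometric isomorphisms of $\ell^p$ uniform Roe algebras}

This section shows that, for $p\neq2$, an isometric isomorphism merely relabels the moduli of matrix entries. Part (1) of Theorem~\ref{main} then follows at once.

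For a set $I$, let $e_{ij}$ be the matrix units on $\ell^p(I)$, and put $e_i=e_{ii}$. The scalar entries of an operator $T$ are written $T(i,j)$, so that $e_iTe_j=T(i,j)e_{ij}$.

\begin{lem}\label{lem:holder}
Let $p\in[1,\infty)$, and let $b$ be an idempotent of rank one and norm one on $\ell^p(I)$. If $e_ib\neq0$, then $\|be_i\|=\|e_ib\|^{p-1}$.
\end{lem}

\begin{proof}
Let $q$ be the conjugate exponent, and write $b\zeta=\eta(\zeta)\xi$ with $\|\xi\|_p=\|\eta\|_q=\eta(\xi)=1$. Then
\begin{equation}\label{eq:coords}
\|e_ib\|=|\xi_i|,\qquad\|be_i\|=|\eta_i|.
\end{equation}
Equality holds in H\"older's inequality $\sum_k|\eta_k\xi_k|\leq1$. For $p>1$ this gives $|\eta_i|^q=|\xi_i|^p$, that is, $|\eta_i|=|\xi_i|^{p-1}$. For $p=1$ it gives $|\eta_i|=1$ whenever $\xi_i\neq0$.
\end{proof}

\begin{prop}\label{prop:perm}
Let $p\in[1,\infty)\setminus\{2\}$. Let $A\subseteq B(\ell^p(I))$ and $B\subseteq B(\ell^p(J))$ be subalgebras containing all matrix units, and let $\phi:A\to B$ be an isometric isomorphism. Then there is a bijection $g:I\to J$ with $\phi(e_i)=e_{g(i)}$ for all $i$. Consequently, for $T\in A$ and $i,j\in I$,
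\begin{equation}\label{eq:entries}
|\phi(T)(g(i),g(j))|=|T(i,j)|,\qquad\phi(T)(g(i),g(i))=T(i,i).
\end{equation}
\end{prop}

\begin{proof}
Fix $i\in I$ and put $b=\phi(e_i)$, an idempotent of norm one. Choose $k,l$ with $b(l,k)\neq0$. The operator $be_{kl}b$ has rank one and belongs to $bBb=\phi(e_iAe_i)=\C b$, so $b$ has rank one. Likewise, for each $j\in J$, the norm one idempotent $a=\phi^{-1}(e_j)$ has rank one. Put
\[ s=\|e_jb\|=\|ae_i\|,\qquad t=\|be_j\|=\|e_ia\|. \]
By Lemma~\ref{lem:holder} for $b$, if $s\neq0$ then $t=s^{p-1}$. By the same lemma for $a$, if $t\neq0$ then $s=t^{p-1}$. So either $s=t=0$, or $0<s=s^{(p-1)^2}$. Since $(p-1)^2\neq1$, the second case means $s=t=1$.

Write $b\zeta=\eta(\zeta)\xi$ as in the lemma. By \eqref{eq:coords}, we have shown that $|\xi_j|=|\eta_j|\in\{0,1\}$ for every $j$. As $\xi$ is a unit vector, the value $1$ occurs for exactly one index $j=g(i)$, and hence $b=e_{g(i)}$. The same argument for $\phi^{-1}$ shows that $g$ is bijective. To get \eqref{eq:entries}, apply $\phi$ to $e_iTe_j=T(i,j)e_{ij}$ and take norms, or set $j=i$.
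\end{proof}

For $E\subseteq I\times I$, let $\one_E$ be the matrix with entries $1$ on $E$ and $0$ elsewhere.

\begin{lem}\label{lem:band}
Let $X$ have bounded geometry, let $I=X\times S$, and let $p\in[1,\infty)$.
\begin{enumerate}
\item If $\one_E$ has at most one nonzero entry in each block, and none in the blocks with $d(x,x')>R$, then it is a bounded operator on $\ell^p(I)$.
\item If $T$ is a norm limit of finite propagation operators, then $d(x,x')$ is bounded over the blocks $T_{xx'}$ that contain an entry of modulus one.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each row and each column has at most $N_R$ nonzero entries, so
\[ \|\one_E\xi\|^p\leq N_R^{p-1}\sum_{(i,j)\in E}|\xi_j|^p\leq N_R^p\|\xi\|^p. \]

(2) Choose $T'$ of finite propagation with $\|T-T'\|<1$. Wherever $T$ has an entry of modulus one, $T'$ has a nonzero entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
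Let $\phi:B^p_u(X)\to B^p_u(Y)$ be an isometric isomorphism, and let $g:X\to Y$ be the bijection of Proposition~\ref{prop:perm}. Given $R$, put $E=\{(x,x'):d(x,x')\leq R\}$. Then $\one_E\in B^p_u(X)$ by Lemma~\ref{lem:band}(1). By \eqref{eq:entries}, the entry of $\phi(\one_E)$ at $(g(x),g(x'))$ has modulus one for every $(x,x')\in E$. So $d(g(x),g(x'))$ is bounded on $E$, by Lemma~\ref{lem:band}(2). Thus $g$ is uniformly expansive, and by symmetry so is $g^{-1}$.

Conversely, let $f:X\to Y$ be a bijective coarse equivalence. Then $f^{-1}$ is uniformly expansive too. Hence conjugation by the isometry $\delta_x\mapsto\delta_{f(x)}$ preserves finite propagation in both directions, and it maps $B^p_u(X)$ isometrically onto $B^p_u(Y)$.
\end{proof}

\section{Stable isometric isomorphisms and $\ell^p$ Roe-type algebras}

Proposition~\ref{prop:perm} now yields a bijection $g:X\times S\to Y\times S'$. We will use it only on the union of $X\times\{0\}$ and $g^{-1}(Y\times\{0\})$. The next lemma says that such a set carries enough test operators. For $Z\subseteq X\times S$, write $Z_x=Z\cap(\{x\}\times S)$.

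\begin{lem}\label{lem:Z}
Let $A$ be an $\ell^p$ Roe-type algebra or a stable algebra of $X$. Let $Z\subseteq X\times S$, and suppose that some $T\in A$ has $|T(i,i)|\geq1$ for all $i\in Z$. Then every $Z_x$ is finite, and $\one_E\in A$ for every $E\subseteq Z\times Z$ as in Lemma~\ref{lem:band}(1).
\end{lem}

\begin{proof}
Let $Q_k$ be the projection of $\ell^p(S)$ onto the coordinates $n\geq k$. These contractions tend to zero pointwise, so $\|Q_kK\|\to0$ for every compact operator $K$.

If $A$ is of Roe type, then $T_{xx}$ is compact. Hence $\|Q_kT_{xx}\|<1$ for large $k$, and $Z_x$ is finite. The blocks of $\one_E$ are matrix units or zero, so $\one_E\in A$.

If $A$ is stable, then $\|(1\otimes Q_k)T\|\to0$, because this holds for elementary tensors. Hence $Z\subseteq X\times\{0,\dots,k-1\}$ for some $k$. So $Z_x$ is finite, and the blocks of $\one_E$ lie in $M_k(\C)$, which gives $\one_E\in A$.
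\end{proof}

\begin{thm}\label{thm:rigid}
Let $X$ and $Y$ have bounded geometry, and let $p\in[1,\infty)\setminus\{2\}$. Let $A$ and $B$ be $\ell^p$ Roe-type algebras or stable algebras of $X$ and $Y$ respectively. If there is an isometric isomorphism $\phi:A\to B$, then $X$ and $Y$ are coarsely equivalent.
\end{thm}

\begin{proof}
Both algebras contain all matrix units, so Proposition~\ref{prop:perm} gives a bijection $g:X\times S\to Y\times S'$. For $i\in X\times S$, let $\alpha(i)\in X$ and $\beta(i)\in Y$ be the first coordinates of $i$ and of $g(i)$. Put
\[ Z=(X\times\{0\})\cup g^{-1}(Y\times\{0\}). \]
Let $P\in A$ and $P'\in B$ be the coordinate projections onto $X\times\{0\}$ and $Y\times\{0\}$, and put $T=P+\phi^{-1}(P')$. By \eqref{eq:entries}, the diagonal entries of $T$ on $Z$, and those of $\phi(T)$ on $g(Z)$, equal $1$ or $2$. So Lemma~\ref{lem:Z} applies to both $Z$ and $g(Z)$.

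We claim that for each $R\geq0$ there is $R'$ such that
\begin{equation}\label{eq:claim}
i,j\in Z,\quad d(\alpha(i),\alpha(j))\leq R\quad\Longrightarrow\quad d(\beta(i),\beta(j))\leq R'.
\end{equation}
For each $(x,x')$ with $d(x,x')\leq R$, select one pair $(i,j)$ in the finite nonempty set $Z_x\times Z_{x'}$ that maximizes $d(\beta(i),\beta(j))$. Let $E$ be the set of selected pairs. Then $\one_E\in A$ by Lemma~\ref{lem:Z}. By \eqref{eq:entries} and Lemma~\ref{lem:band}(2) for $\phi(\one_E)$, the distance $d(\beta(i),\beta(j))$ is bounded on $E$. Maximality now gives \eqref{eq:claim}. By symmetry, the claim also holds with $\alpha$ and $\beta$ interchanged.

It follows that $f(x)=\beta(x,0)$ and $f'(y)=\alpha(g^{-1}(y,0))$ are uniformly expansive. For $y\in Y$, the points $g^{-1}(y,0)$ and $(f'(y),0)$ of $Z$ have the same image under $\alpha$, and their images under $\beta$ are $y$ and $ff'(y)$. So \eqref{eq:claim} with $R=0$ bounds $d(ff'(y),y)$ independently of $y$. Symmetrically, $d(f'f(x),x)$ is bounded.
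\end{proof}

\begin{rem}\label{rem:Z}
The restriction to $Z$ in \eqref{eq:claim} cannot be dropped. Let $u$ be the shift on $\ell^p(\Z)$. Conjugation by the permutation $g(x,n)=(x+n,n)$ of $\Z\times\N$ sends $a\otimes e_{nm}$ to $u^nau^{-m}\otimes e_{nm}$, so it is an isometric automorphism of $B^p_u(\Z)\otimes\Minf$. Here $\alpha(0,n)=0$ and $\beta(0,n)=n$ for all $n$. The unrestricted statement is asserted in \cite[Lemma 3.3]{CL}, but the sum of matrix units in its proof need not belong to the stable algebra. As Theorem~\ref{thm:rigid} shows, the main theorem of \cite{CL} is unaffected.
\end{rem}

It remains to construct isomorphisms from a coarse equivalence.

\begin{thm}\label{thm:converse}
Let $X$ and $Y$ be coarsely equivalent spaces with bounded geometry, and let $p\in[1,\infty)$. Then each of the algebras \textup{(a)--(d)} of $X$ is isometrically isomorphic to the corresponding algebra of $Y$.
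\end{thm}

\begin{proof}
Let $f:X\to Y$ be a coarse equivalence with coarse inverse $f'$. Both spaces map onto $f(X)$ by coarse equivalences: for $Y$, use the identity on $f(X)$ and $ff'$ elsewhere. We may therefore assume that $f$ is onto.

The fibers of $f$ have uniformly bounded diameter, hence at most $N$ points for some $N$. Number the points of each fiber starting from $0$. Let $c(x)$ be the number given to $x$, and let $k(x)$ be the size of its fiber. By division with remainder,
\[ (x,n)\longmapsto\bigl(f(x),\,k(x)n+c(x)\bigr) \]
is a bijection $X\times\N\to Y\times\N$. Let $U$ be the induced isometry of $\ell^p$ spaces. Define $v_x\in B(\ell^p)$ by $v_x\delta_n=\delta_{k(x)n+c(x)}$, and let $w_x\in B(\ell^p)$ be given by the transposed matrix. Then
\[ (UTU^{-1})_{yy'}=\sum_{\substack{f(x)=y\\ f(x')=y'}}v_xT_{xx'}w_{x'},\qquad (U^{-1}T'U)_{xx'}=w_xT'_{f(x)f(x')}v_{x'}. \]
Since $f$ is a coarse equivalence, both conjugations preserve finite propagation. In both formulas, a new block is a sum of at most $N^2$ terms $aKb$, where $K$ is an old block and $a,b$ belong to the \emph{finite} set $\{v_x,w_x:x\in X\}$. Moreover, each map $K\mapsto aKb$ sends matrix units to matrix units or zero. Hence both conjugations preserve each of the conditions (a)--(d). Taking closures finishes the proof.
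\end{proof}

Theorems~\ref{thm:rigid} and~\ref{thm:converse} together give parts (2) and (3), so Theorem~\ref{main} is proved.

\begin{rem}
The same proofs give the refinements that accompany the main theorem in \cite{CL}.
\begin{enumerate}
\item The isomorphisms constructed above exist for every $p\in[1,\infty)$. They come from permutations, so they preserve the diagonal subalgebras $\ell^\infty(X)$ and $\ell^\infty(X)\otimes C_0(\N)$. In the other direction, $p\neq2$ was needed only to obtain $\phi(e_i)=e_{g(i)}$. This is automatic if $\phi$ maps diagonal onto diagonal, because the $e_i$ are the minimal nonzero idempotents of the diagonal. We thus recover all five equivalent conditions in each of \cite[Theorems 2.6 and 3.4]{CL}, including those that allow $p=2$.
\item An isometric isomorphism of uncompleted algebras extends to their closures, and our constructions preserve the uncompleted algebras. This gives \cite[Corollary 1.8]{CL} for $p\neq2$. The case $p=2$ of that corollary, which \cite{CL} draws from the $C^*$-algebra literature, is not treated here.
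\end{enumerate}
\end{rem}

\end{document}
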